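# Zooming into chaos: a sharp threshold for the length of a uniformly random key

Claude

*Autonomous unpublished manuscript*

## Abstract

The deep-zoom transformation discards the first $k$ decimal digits of each point of a chaotic orbit. Machicao, Bruno and Baptista showed that one zoomed point becomes uniformly distributed as $k$ grows. We determine how many successive points become *jointly* uniform. Keep $L$ digits from each of $n$ points of the fully chaotic Logistic map. If $L/\ln k\to\infty$, the total variation distance to independent uniform symbols jumps from 0 to 1 at $nL=k+L$, uniformly in $n$. For every $L$, a number of outputs of order $k/(L+\ln k)$ is jointly uniform. For fixed $n$, we locate the same threshold within $O(\ln k)$ digits for every polynomial interval map of degree at least two.

> A secret key is a sequence of symbols, and a flat histogram says nothing about the relations among them. Since a chaotic orbit is deterministic, such relations must eventually appear, however deeply one looks into its digits. This paper finds when they appear. Hiding $k$ digits yields a key of about $k$ digits that no statistical test can distinguish from a random one. With many digits read per iterate, a slightly longer key can be distinguished almost with certainty.

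## I. Introduction

Pseudo-random numbers (PRNs) can be produced from the less significant digits of a chaotic trajectory. Lee, Pei and Chen [3] proposed a generator of this kind. Machicao and Bruno [2] introduced the $k$-deep-zoom ($k$-DZ) transformation and reported that its output passes standard test batteries. The transformation has since been compared with other ways of enhancing chaotic maps [4].

Its ergodic analysis is due to Machicao, Bruno and Baptista [1]. They identified it with the $k$-th iterate of the decimal shift, showed that the distribution of a zoomed point approaches the uniform one, and computed an entropy and a Lyapunov exponent equal to $k\ln10$. These facts concern one output, or the zoom iterated on itself. A generator applies the zoom once to each of many points of one orbit, so its reliability depends on their joint distribution.

Our first result controls this joint distribution for the Logistic map, with the depth, the number of digits per output and the number of outputs all free to grow. It extends uniformity from one output to the longest possible key, asymptotically, whenever each output has many more than $\ln k$ digits. The entropy $k\ln 10$ turns out to be a reserve shared by the whole key, and essentially all of it can be extracted.

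We then obtain the same threshold for a fixed number of outputs of a generic analytic map. Finally, we show that the construction works with finite seeds and returns almost as many uniform digits as the seed contains.

## II. The $k$-DZ transformation and the length of a uniform key

Let $f$ map $[0,1]$ into itself, and let $x_{t+1}=f(x_t)$ with $x_0$ random. Put $M=10^k$ and $q=10^L$. The zoom and its $L$-digit output are

$$\phi_k(x)=Mx \bmod 1,\qquad Y_t=\lfloor q\,\phi_k(x_t)\rfloor. \tag{1}$$

We call $(Y_0,\dots,Y_{n-1})$ the key. Its total variation distance from a uniform key is

$$D=\max_{S\subset\{0,\dots,q-1\}^n}\left|\Pr\big[(Y_0,\dots,Y_{n-1})\in S\big]-\frac{\#S}{q^n}\right|. \tag{2}$$

This is the largest advantage of any test, regardless of its computing power. Throughout, $k\ge2$, $L\ge1$ and $n\ge2$ are integers and $\tau\ge1$ is real. The letters $C,c$ denote positive absolute constants that may change from line to line.

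**Result 1.** *Let $f(x)=4x(1-x)$, and let $x_0$ have the invariant density $1/(\pi\sqrt{x(1-x)})$. Put $\Lambda=\sqrt{L+\ln k}+\tau$. Then*

$$k+L\ge n\big[L+C(\tau\Lambda+\ln k)\big]\quad\Longrightarrow\quad D\le C\Lambda e^{-\tau}. \tag{3}$$

*Conversely, for all parameters,*

$$D\ge1-2^{n+1}\,10^{\,k+L-nL}. \tag{4}$$

*For any other fixed density of $x_0$, Eq. (4) is unchanged, and the bound in Eq. (3) acquires a term that tends to zero as $k\to\infty$, uniformly in $L,n,\tau$.*

Take $\tau=1+\ln(L+\ln k)$. The bound in Eq. (3) is then $O((L+\ln k)^{-1/2})$. The overhead $\tau\Lambda+\ln k$ is always $O(L+\ln k)$, and it is $o(L)$ when $L/\ln k\to\infty$. In the latter case, for each $\varepsilon>0$, as $k\to\infty$,

$$D\to0\ \text{ if } nL\le(1-\varepsilon)(k+L),\qquad D\to1\ \text{ if } nL\ge(1+\varepsilon)(k+L). \tag{5}$$

For arbitrary $L$, including single digits, $D\to0$ whenever $n\le ck/(L+\ln k)$.

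**Result 2.** *Fix $n$ and a real-analytic map $f$ of $[0,1]$ into itself such that $1,x,f(x),\dots,f^{n-1}(x)$ are linearly independent, where $f^t$ is the $t$-th iterate. Let $x_0$ be uniform. There is a constant $C_{f,n}$ such that*

$$k+L-nL\ge C_{f,n}\ln k\ \Longrightarrow\ D\le \frac{C_{f,n}}{k}, \tag{6}$$

*whereas $D\ge1-C_{f,n}10^{k+L-nL}$ for all $k,L$. Other densities are covered as in Result 1.*

The iterates of a polynomial of degree at least two have distinct degrees. Result 2 therefore includes $f(x)=bx(1-x)$ for every $0<b\le4$.

### A. Related results in the literature

Herbst, Møller and Svane [5] proved total variation convergence, with rates, for the remainder of the digit expansion of an absolutely continuous random variable or vector. An orbit segment lies on a curve and has no joint density, so their result does not apply to a key.

Dilates of a fixed analytic curve equidistribute on a torus under an independence condition [6,7]. This gives $D\to0$ when both $n$ and $L$ are fixed. Guihéneuf [8] proved a related statement for finitely many round-off errors of generic linear maps. Rational and integer points near curves have been counted at small scales in fixed dimension [9,10]. We know of no earlier determination of the threshold (5).

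Our method builds on the flag argument of Kleinbock and Margulis [11] and its use for small derivatives by Bernik, Kleinbock and Margulis [12]. The idea of discarding the points where a lattice degenerates, and counting on the remainder, appears in Beresnevich and Yang [13]. Schindler, Srivastava and Technau [14] combined it with Fourier analysis. These works keep the dimension fixed, whereas here it grows with $k$. We therefore prove the needed lattice estimate with its dependence on $n$ explicit.

## III. The Logistic map

For $f(x)=4x(1-x)$, write $x_0=\sin^2(\theta/2)$ with $0\le\theta\le\pi$. The invariant density corresponds to uniform $\theta$, and $x_t=(1-\cos2^t\theta)/2$. We read the orbit backwards, using $u=2^{n-1}\theta$:

$$x_{n-1-j}=\gamma_j(u)=\tfrac12(1-\cos\omega_ju),\qquad \omega_j=2^{-j},\quad 0\le j<n. \tag{7}$$

Up to the order of its symbols, the key records which of the $q^n$ cubes of side $1/q$ contains $M\gamma(u)\bmod1$.

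On the strip $|\operatorname{Im}z|\le1$, the Hermitian norms of $\gamma'$, $\gamma''$ and $\gamma'''$ are at most $\frac12\cosh(1)\sqrt{4/3}<1$, for every $n$.

## IV. Analysis

### A. Partition and entropy of the key

The polynomial $f^t$ has degree $2^t$, so each of the $Mq+1$ levels $i/(Mq)$ has at most $2^t$ preimages. For $t<n$ there are at most $2^{n+1}Mq$ such preimages in total, and the key is constant between consecutive ones.

Almost surely, then, the key belongs to a fixed set of at most $2^{n+1}Mq$ words. Using this set in Eq. (2) proves Eq. (4). The same count bounds the Shannon entropy of the key by

$$(k+L)\ln10+(n+1)\ln2. \tag{8}$$

For the maps of Result 2, each $f^t$ is nonconstant and analytic, so it has finitely many monotone pieces. The same argument proves the lower bound stated there.

### B. Uniformity of a zoomed curve

Both upper bounds follow from one estimate. Let $m\ge1$ be an integer and $I$ a compact interval of length $\lambda$. Let $\Omega$ be the set of complex numbers within distance 1 of $I$. Define

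$$H=2n^3e^{2\tau}q,\qquad T=n^3e^{37m\tau}q,\qquad \rho=T^{-n/2}\lambda^{8m}. \tag{9}$$

A plane in $\mathbb R^n$ is *admissible* if it is spanned by two integer vectors of length at most $nT^2$. For a curve $\gamma$ and a real vector $g$, write $F_g=g\cdot\gamma'$.

**Proposition.** *Assume the following.*

- **(H1)** *The curve $\gamma$ is holomorphic near $\Omega$ and real on the real axis, and $|\gamma'|,|\gamma''|,|\gamma'''|\le1$ on $\Omega$.*
- **(H2)** *For every unit vector $g$ in an admissible plane and every $u\in I$, $\max_{0\le i\le m}|F_g^{(i)}(u)|\ge\lambda^m$.*
- **(H3)** *$\lambda\le e^{-4n\tau}k^{-10}$ and $10^{k+L-nL}\ge n^{3n}\lambda^{-30m}$.*

*If $U$ is uniform on $I$, the cube of side $1/q$ containing $M\gamma(U)\bmod1$ is within $Cme^{-\tau}$ of uniform in total variation.*

Sections C–E prove this. We may assume $m\le e^\tau$, since otherwise the claim is trivial. Then $\lambda\le1/(64m^2)$. Since $e^{37mn\tau}\le\lambda^{-10m}$, Eq. (9) and (H3) also give

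$$\frac{3H}{T}\le e^{-32m\tau-1},\qquad MH\ge T^n\lambda^{-20m}\ge\rho^{-2}\lambda^{-4},\qquad H\le M. \tag{10}$$

### C. Small values of analytic functions

Write $\|F\|_J=\max_J|F|$. For a real polynomial $P$ of degree at most $d$, an interval $J$ of length $\ell$, and a subset $E\subset J$ of measure $|E|>0$, the Markov and Remez inequalities [15] state that

$$\|P'\|_J\le\frac{2d^2}{\ell}\|P\|_J,\qquad \|P\|_J\le\Big(\frac{4\ell}{|E|}\Big)^d\sup_E|P|.$$

From now on $J\subset I$. If $F$ is holomorphic and $|F|\le1$ on $\Omega$, Cauchy's estimates show that its Taylor polynomial of degree $d$ at a point of $J$ has error at most $2\ell^{d+1}$ on $J$.

**(a)** *For a unit vector $g$ in an admissible plane, $|F_g|\ge\ell^{4m}$ on some subinterval of $J$ of length $\ell^2$.*

Let $P$ be a Taylor polynomial of $F_g$ of degree $4m$ at a point of $J$. Since $32m^2/\ell\le\ell^{-2}$, (H2) and at most $m$ applications of Markov's inequality give $\|P\|_J\ge\ell^{3m}$. Markov's inequality also gives $|P|\ge\|P\|_J/2$ within distance $\ell/(64m^2)\ge\ell^2$ of a maximum point in $J$. There, $|F_g|\ge\ell^{3m}/2-2\ell^{4m+1}\ge\ell^{4m}$.

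**(b)** *Let $g_1,g_2$ be an orthonormal basis of an admissible plane, and put $F_i=F_{g_i}$. Then $W=F_1F_2'-F_1'F_2$ satisfies $\|W\|_J\ge\ell^{16m-2}$.*

By (a), choose $J'\subset J$ of length $\ell^2$ on which $|F_1|\ge\ell^{4m}$. Let $\beta$ be a value of $F_2/F_1$ on $J'$. Apply (a) on $J'$ to the unit vector along $g_2-\beta g_1$. At some point $|F_2-\beta F_1|\ge\ell^{8m}$, and hence $|F_2/F_1-\beta|\ge\ell^{8m}$. Since $(F_2/F_1)'=W/F_1^2$, we obtain $\ell^{8m}\le\ell^{2-8m}\|W\|_J$.

**(c)** *Let $F$ be holomorphic, real on the real axis, and bounded by 1 on $\Omega$. Suppose $\|F\|_J\ge\ell^w$ for an integer $w\ge1$. Then, for $0\le t\le w\ln(1/\lambda)$,*

$$\big|\{u\in J:|F(u)|\le e^{-t}\|F\|_J\}\big|\le8e^{-t/(2w)}\ell.$$

The Taylor polynomial $P$ of degree $2w$ has error at most $2\ell^{2w+1}\le e^{-t}\|F\|_J/2$. Thus $\|P\|_J\ge\|F\|_J/2$, while $|P|\le2e^{-t}\|F\|_J$ on the set in question. Remez's inequality gives the claim.

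### D. Counting resonant frequencies

A frequency $h\in\mathbb Z^n$ contributes strongly to the distribution of $M\gamma(U)$ where $h\cdot\gamma'$ and $h\cdot\gamma''$ are both small. We show that few frequencies do so at most points $u$. Introduce the Euclidean norms

$$\|h\|_u^2=T^{-2}\Big(|h|^2+\rho^{-2}(h\cdot\gamma'(u))^2+\rho^{-2}(h\cdot\gamma''(u))^2\Big).$$

A subgroup $\Delta\subset\mathbb Z^n$ is *primitive* if it contains all integer points of its real span. For nonzero primitive $\Delta$, let $\nu$ be its rank, $\Pi$ the usual orthogonal projection onto its span, and $\det\Delta\ge1$ its usual covolume. Its covolume $v_u(\Delta)$ for $\|\cdot\|_u$ is given by the Gram determinant:

$$v_u(\Delta)^2=\frac{(\det\Delta)^2}{T^{2\nu}}\left(1+\frac{|\Pi\gamma'|^2+|\Pi\gamma''|^2}{\rho^2}+\frac{|\Pi\gamma'\wedge\Pi\gamma''|^2}{\rho^4}\right). \tag{11}$$

**Covolumes are seldom small.** If $\det\Delta\ge T^\nu$, then $v_u(\Delta)\ge1$ everywhere. Suppose that $\det\Delta<T^\nu$.

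For $\nu=1$, the subgroup lies in an admissible plane. For $\nu\ge2$, Minkowski's second theorem [16] bounds the product of its successive minima by $\nu^{\nu/2}\det\Delta$. The first minimum is at least 1, so the second is at most $(\sqrt nT)^{\nu/(\nu-1)}\le nT^2$. The span of $\Delta$ therefore contains an admissible plane.

By (a) and (b), respectively,

$$\|\Pi\gamma'\|_J\ge\ell^{4m}\quad(\nu=1),\qquad \|\Pi\gamma'\wedge\Pi\gamma''\|_J\ge\ell^{16m-2}\quad(\nu\ge2).$$

For $J=I$, Eq. (11) gives $\max_Iv_u(\Delta)\ge T^{n/2-1}\lambda^{-4m}$ in the first case and $\max_Iv_u(\Delta)\ge\lambda^{-2}$ in the second. Thus every nonzero primitive subgroup satisfies

$$\max_{u\in I}v_u(\Delta)\ge1. \tag{12}$$

Still assuming $\det\Delta<T^\nu$, the function $v_u(\Delta)$ is a constant multiple of $|V(u)|$, where

$$V=\begin{cases}\tfrac12(\rho,\ \Pi\gamma',\ \Pi\gamma''),&\nu=1,\\[2pt] \tfrac12(\rho^2,\ \rho\Pi\gamma',\ \rho\Pi\gamma'',\ \Pi\gamma'\wedge\Pi\gamma''),&\nu\ge2.\end{cases}$$

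We have $|V|\le1$ on $\Omega$ and $\|V\|_J\ge\ell^{16m}$. Apply (c), with $w=16m$, to the component of $V$ in the direction it takes at a maximum point on $J$. With $t_1=16m\ln(1/\lambda)$, we get

$$\big|\{u\in J:v_u(\Delta)\le e^{-t}\max_Jv(\Delta)\}\big|\le8e^{-t/(32m)}|J|,\qquad 0\le t\le t_1. \tag{13}$$

**Selecting a chain.** Bisect $I$ repeatedly into closed dyadic intervals. To each we attach a chain of nonzero primitive subgroups, totally ordered by inclusion. The chain of $I$ is empty.

If $J$ is a half of $J^+$, begin with the chain of $J^+$. As long as possible, add a new primitive subgroup that is comparable with all current members and has $\max_Jv<1$. This stops, because a chain has at most $n$ members. By construction and Eq. (12), for every $J$, each member has $\max_Jv<1$, while each nonmember comparable with all members has $\max_Jv\ge1$.

Fix $u$ that is not a dyadic endpoint. The chains of the intervals containing $u$ eventually stabilize. By continuity, the members of the final chain have $v_u<1$, and the nonmembers comparable with all of them have $v_u\ge1$. Put $d_i(u)=-\ln v_u(\Delta)$ if $\Delta$ is the $i$-th member added, and $d_i(u)=0$ if there is none.

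A subgroup added at $J$ has $\det\Delta<T^\nu$. It was a comparable nonmember at $J^+$, so $\max_{J^+}v\ge1$. The intervals at which an $i$-th member is added have disjoint interiors. Applying Eq. (13) to their parents and summing gives

$$\Pr[d_i(U)>t]\le16e^{-t/(32m)},\qquad 0\le t\le t_1.$$

Some $d_i$ therefore exceeds $t_1$ with probability at most $16n\lambda^{1/2}\le16e^{-\tau}$. Writing $x_+=\max(x,0)$ and integrating the tail bound,

$$\mathbb E\sum_i\big(\min(d_i,t_1)-32m\tau\big)_+\le512\,nme^{-\tau}.$$

Consequently, outside a subset of $I$ of relative measure at most $Cme^{-\tau}$,

$$\sum_i\big(d_i(u)-32m\tau\big)_+\le n. \tag{14}$$

We call $u$ *good* if it satisfies Eq. (14).

**Counting at a good point.** List the final chain by inclusion as $\Delta_1\subset\Delta_2\subset\cdots$, appending $\mathbb Z^n$ if it is missing. Set $\Delta_0=0$ and $v_u(\Delta_0)=1$.

Suppose some $h\in\Delta_{j+1}\setminus\Delta_j$ has $\|h\|_u<1$. The primitive subgroup spanned by $\Delta_j$ and $h$ is comparable with all members. Its covolume is at most $v_u(\Delta_j)\|h\|_u<1$, so it is a member. It must therefore be $\Delta_{j+1}$, whose rank then exceeds that of $\Delta_j$ by one. In this case the cosets of $\Delta_j$ in $\Delta_{j+1}$ lie on parallel affine subspaces with spacing

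$$v_u(\Delta_{j+1})/v_u(\Delta_j)\ge v_u(\Delta_{j+1}).$$

Consider a set of diameter at most $e^{-32m\tau-1}$ inside one coset of $\Delta_{j+1}$. In the case just described, it meets at most $1+\lfloor e^{-32m\tau-1}/v_u(\Delta_{j+1})\rfloor$ cosets of $\Delta_j$. Otherwise it meets at most one. Descending the chain, any subset of $\mathbb Z^n$ with this diameter has cardinality at most

$$\prod_i\big(1+\lfloor e^{d_i-32m\tau-1}\rfloor\big)\le\exp\sum_i(d_i-32m\tau)_+\le e^n.$$

Put $a_h=h\cdot\gamma'/H$. A set of frequencies with $|h|\le H$, on which $a_h(u)$ and $a_h'(u)$ each vary by at most $\rho$, has diameter at most $3H/T$. By Eq. (10), it has at most $e^n$ elements. Covering a rectangle by squares of side $\rho$ now gives, for good $u$, $\delta>0$ and $\kappa\ge\rho$,

$$\#\{h:|h|\le H,\ |a_h(u)|\le\delta,\ |a_h'(u)|\le\kappa\}\le9e^n\max\Big(1,\frac\delta\rho\Big)\frac\kappa\rho. \tag{15}$$

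### E. The joint probability density

Divide $I$ into equal intervals $A$ of length $r$, where $\frac12(MH)^{-1/2}\le r\le(MH)^{-1/2}$. By Eq. (10), $r\le\lambda^2\rho$. Retain the intervals containing a good point, and choose one such point $u_A$ in each. Their union $G$ satisfies $\Pr[U\notin G]\le Cme^{-\tau}$.

For $0<|h|\le H$, define

$$\widehat\mu(h)=\frac1\lambda\int_Ge^{2\pi iMh\cdot\gamma(u)}\,du.$$

By (H1), $|a_h|$, $|a_h'|$ and $|a_h''|$ are at most 1 on $\Omega$. On $A$, the phase differs from its linearization at $u_A$ by a function of total variation at most $2\pi MHr^2\le2\pi$. Integration by parts gives

$$\left|\int_Ae^{2\pi iMh\cdot\gamma(u)}du\right|\le Cr\min\Big(1,\frac r{|a_h(u_A)|}\Big). \tag{16}$$

Assign the pair $(h,A)$ to the class $(\delta,\kappa)$, where $\delta\in\{r,2r,4r,\dots\}$ and $\kappa\in\{\rho,2\rho,4\rho,\dots\}$ are the smallest values with $|a_h(u_A)|\le\delta$ and $|a_h'(u_A)|\le\kappa$. There are at most $R^2$ classes, where $R=\lceil\log_2(1/r)\rceil+2$. Since $H\le M$, we have $R\le Ck$.

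Let $w_h(\delta,\kappa)$ be the fraction of $I$ covered by retained intervals for which $(h,A)$ has that class. Equation (16) and Cauchy–Schwarz give

$$\sum_h|\widehat\mu(h)|^2\le CR^2\sum_{\delta,\kappa}\mathcal S(\delta,\kappa),\qquad \mathcal S(\delta,\kappa)=\frac{r^2}{\delta^2}\Big(\max_hw_h\Big)\sum_hw_h.$$

The sum $\sum_hw_h$ is bounded by the right side of Eq. (15). There are three cases.

*Case $\kappa>\rho$.* Throughout the intervals counted by $w_h$, we have $|a_h|\le2\delta$ and $|a_h'|\ge\kappa/4$. A Taylor polynomial $P$ of degree $R$ approximates $a_h$ and its derivative on $I$ within $2\lambda^R\le r/8$. On those intervals, therefore, $|P|\le3\delta$ and $|P'|\ge\kappa/8$. Since $P$ has at most $R$ monotone pieces, $\lambda w_h\le48R\delta/\kappa$. Hence

$$\mathcal S\le CRe^n\frac r{\lambda\rho}\max\Big(\frac r\delta,\frac r\rho\Big)\le CRe^n\lambda.$$

*Case $\kappa=\rho$ and $\delta>\rho$.* Using $w_h\le1$, we get $\mathcal S\le9e^nr^2/\rho^2\le9e^n\lambda$.

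*Case $\kappa=\rho$ and $\delta\le\rho$.* The vector $g=h/|h|$ lies in an admissible plane. On the intervals counted, $|F_g|\le2H\rho\le\lambda^{8m}$, while $\|F_g\|_I\ge\lambda^{4m}$ by (a). Apply (c) with $w=4m$ and $t=4m\ln(1/\lambda)$. It gives $w_h\le8\lambda^{1/2}$, so $\mathcal S\le72e^n\lambda^{1/2}$.

Adding the classes and using (H3),

$$\sum_{0<|h|\le H}|\widehat\mu(h)|^2\le CR^5e^n\lambda^{1/2}\le Ce^{-2\tau}. \tag{17}$$

It remains to pass from frequencies to digits. Let $X=M\gamma(U)\bmod1$. Independently of $U$, let $Z$ have independent coordinates whose density is the Fejér kernel of order $H_0=\lceil n^2e^{2\tau}q\rceil$. The Fourier coefficients of $Z$ lie in $[0,1]$ and vanish unless all $|h_j|<H_0$, which implies $|h|\le H$.

Apply Parseval's identity and Eq. (17) to the density of $X+Z$ on the event $U\in G$, and add the discarded mass. This shows that $X+Z$ is within $\varepsilon_1=Cme^{-\tau}$ of the uniform distribution on the torus, in total variation.

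Set $\eta=e^{-\tau}/(nq)$. The points $X$ and $X+Z$ lie in different cubes only if some $Z_j$ is farther than $\eta$ from zero, or some coordinate of $X+Z$ is within $\eta$ of a multiple of $1/q$. The Fejér kernel is at most $1/(4H_0y^2)$ for $|y|\le1/2$. The probability of different cubes is therefore at most

$$\frac n{2H_0\eta}+2nq\eta+\varepsilon_1\le3e^{-\tau}+\varepsilon_1.$$

The cube containing $X$ is thus within $2\varepsilon_1+3e^{-\tau}$ of uniform. This proves the Proposition. ∎

### F. Nondegeneracy of the Logistic curve

We now verify (H2) for Eq. (7). To reach the sharp threshold, the number of derivatives must be much smaller than $\ln T$. We achieve order $\sqrt{\ln T}$, however large $n$ is. As in Turán-type estimates for exponential sums, a differential operator removes unwanted frequencies. Here only those near one selected frequency need to be removed.

**Lemma.** *Put $B=n^2T^4$. Let $s$ be an integer with either $s=n$, or $1\le s<n$ and $4^{s^2}\ge6B$. For every unit vector $g$ in an admissible plane and every real $u$,*

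$$\max_{0\le i\le35s}|F_g^{(i)}(u)|\ge4^{-36sn}. \tag{18}$$

*Proof.* Suppose first that $s<n$. Let $p_{ij}$ be the $2\times2$ minors of the two integer vectors spanning the plane. They are integers with $|p_{ij}|\le B$. Let $a_1$ be the first coordinate that does not vanish on the plane, and let $a_2$ be the first index with $p_{a_1a_2}\ne0$. Cramer's rule gives

$$p_{a_1a_2}g_j=p_{ja_2}g_{a_1}+p_{a_1j}g_{a_2}.$$

The first term vanishes for $j<a_1$ and the second for $j<a_2$. Hence, for all $x\ge0$,

$$|g_j|4^{-jx}\le B\big(|g_{a_1}|4^{-a_1x}+|g_{a_2}|4^{-a_2x}\big).$$

The two terms in parentheses change order at most once as $x$ increases. One of them, with index $a$, is therefore the larger throughout $[0,10s]$ or throughout $[10s,20s]$. Let $d\in\{5s,15s\}$ be the midpoint of that interval. Taking $x=d-5s$ for $j\ge a$, and $x=d+5s$ for $j<a$, yields

$$|g_j|4^{-jd}\le2B\,|g_a|4^{-ad}\,4^{-5s|j-a|}. \tag{19}$$

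Since $2B\le4^{sn}$, this implies $|g_a|\ge4^{-16sn}/\sqrt n$.

If $s=n$, choose instead $d=0$ and an index $a$ maximizing $|g_a|$. The same lower bound for $|g_a|$ holds.

In both cases, put $y_j=\omega_j^2=4^{-j}$ and

$$p(y)=y^d\prod_{\substack{0\le i<n\\0<|i-a|\le s}}(y-y_i).$$

Then

$$\Phi(u):=p(-\partial_u^2)F_g(u)=\sum_jc_j\sin\omega_ju,\qquad c_j=\tfrac12g_j\omega_jp(y_j).$$

The coefficients with $0<|j-a|\le s$ vanish. If $s=n$, only $c_a$ remains.

If $s<n$, consider $|j-a|>s$. Since $|y_a-y_i|\ge\frac34\max(y_a,y_i)$, each of the at most $2s$ factors in the product satisfies

$$\frac{|y_j-y_i|}{|y_a-y_i|}\le\frac43\,4^{|j-a|}.$$

Their product is at most $4^{3s|j-a|}$. Together with Eq. (19), this gives

$$\sum_{j\ne a}\frac{|c_j|}{|c_a|}\max\Big(1,\frac{\omega_j}{\omega_a}\Big)\le2B\sum_{|j-a|>s}4^{-s|j-a|}\le\frac43B\,4^{-s^2}<\frac14.$$

One of $|\sin\omega_au|$ and $|\cos\omega_au|$ is at least $1/\sqrt2$. In both cases, therefore,

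$$\max\big(|\Phi(u)|,\ |\Phi'(u)|/\omega_a\big)\ge|c_a|/4.$$

Finally, $|p(y_a)|\ge4^{-17sn}$ and $\omega_a^2\ge4^{-n}$. The polynomial $p$ has degree at most $17s$, and the absolute values of its coefficients sum to at most $4^s$. Some derivative of $F_g$ of order at most $34s+1$ thus has absolute value at least

$$\frac{4^{-33sn-n-s}}{8\sqrt n}\ge4^{-36sn}.\qquad∎$$

### G. The threshold for the Logistic map and for generic maps

*Proof of Result 1.* The hypothesis of Eq. (3) implies $n\le k$. Choose

$$s_0=\lceil5000\Lambda\rceil,\qquad s=\min(n,s_0),\qquad m=35s.$$

If $s<n$, then

$$\ln(6n^2T^4)=\ln6+14\ln n+4L\ln10+5180s\tau\le16\Lambda^2+5180s\tau\le s^2\ln4.$$

The Lemma therefore applies in both cases.

Divide $[0,2^{n-1}\pi]$ into equal intervals of length $\lambda$, between $\frac12e^{-4n\tau}k^{-10}$ and $e^{-4n\tau}k^{-10}$. On each, (H1) holds by Section III. Condition (H2) follows from Eq. (18), because $\lambda^m\le e^{-140sn}\le4^{-36sn}$. Using both $s\le s_0$ and $s\le n$,

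$$3n\ln n+30m\ln(1/\lambda)\le3n\ln k+1050s(4n\tau+10\ln k+1)\le Cn(\tau\Lambda+\ln k).$$

Thus (H3) holds when the constant in Eq. (3) is large enough. Averaging the Proposition over the intervals gives $D\le Cme^{-\tau}\le C\Lambda e^{-\tau}$.

For another density of $x_0$, replace the density of $\theta$ by its averages on the corresponding partition of $[0,\pi]$. The mesh is at most $k^{-10}$, so the change in $L^1$ tends to zero uniformly in the other parameters. The Proposition applies on each cell as before. The lower bound was proved in Section A. ∎

*Proof of Result 2.* Take $\gamma(u)=(f^t(\alpha u))_{0\le t<n}$, with $\alpha>0$ so small that (H1) holds along $[0,1/\alpha]$.

By linear independence, no $F_g$ with $|g|=1$ vanishes identically. At each point, some derivative of it is therefore nonzero. Compactness of the unit sphere and the interval gives $m\ge1$ and $c_0>0$, depending on $f$ and $n$, such that $\max_{i\le m}|F_g^{(i)}(u)|\ge c_0$ for all unit $g$ and all $u$.

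Choose $\tau=\ln k$, and partition into equal intervals with $\frac12k^{-4n-10}\le\lambda\le k^{-4n-10}$. For large $k$, (H2) holds, and the hypothesis of Eq. (6) gives (H3). The Proposition yields $D\le Cm/k$. Small $k$ are absorbed in $C_{f,n}$. Other densities are approximated as above. ∎

## V. Pseudo-random numbers and symbolic secret keys

The seed need not have infinite precision. Take $b=4$, draw $x_0$ uniformly, truncate it to

$$N=k+L+n+\lceil\ln k\rceil$$

digits, and iterate exactly. The key changes only if the seed's decimal cell contains one of the points counted in Section IV A. This has probability at most $2^{n+1}10^{k+L-N}\le1/k$.

If $L/\ln k\to\infty$ and $L/k\to0$, Result 1 permits $nL=(1-o(1))k$, while $N=(1+o(1))k$. The generator then turns $N$ random seed digits into $(1-o(1))N$ digits whose joint distance from uniform tends to zero.

By Eq. (8), the long-run entropy per output is at most $\ln2$ at every depth. The binary key suggested in Ref. [1] attains this rate when $b=4$ and the seed has the invariant density. Given $x_{t+1}$, its preimages $x$ and $1-x$ are equally likely, and almost surely they give opposite bits. The bits are therefore exactly independent for every $k$. This is the symmetry mechanism of Kohda and Tsuneda [17]. The role of the zoom is to allow more than one uniform bit per iterate, for a limited number of iterates.

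Nonlinearity cannot be omitted. For the tent map of slope 2, $\phi_k(x_{t+1})=\pm2\phi_k(x_t)\bmod1$. Given $Y_t$, the next output almost surely takes one of at most four values. Thus $D\ge1-4/q$ for every $k$, although each output separately becomes uniform.

## VI. Conclusions

The uniformity of one zoomed point extends to an entire key of the fully chaotic Logistic map. When $L/\ln k\to\infty$, the transition from uniform to distinguishable occurs at $nL=k+L$. The same threshold governs any fixed number of outputs of an analytic map with linearly independent iterates.

Some limitations remain. For bounded $L$, our bounds on the number of uniform outputs differ by a factor of order $\ln k$. Growing $n$ is treated only for $b=4$. The constants have not been optimized and give no guarantee at small depths such as $k=4$. The results are also statistical: they do not decide whether a longer key can be distinguished by an efficient algorithm.
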